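\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\oo}{\operatorname{o}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\zz}{\mathfrak{z}}
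\newcommand{\pp}{\mathbf{p}}

\begin{document}

\title{Automorphism orbits and element orders in finite groups: derived length and the structure of the soluble radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$, let $\m(G)$ be the largest number of $\Aut(G)$-orbits into which the elements of any one order fall. We prove that $G$ has a characteristic soluble subgroup $K$ with nilpotent commutator subgroup such that both the index and the derived length of $K$ are bounded in terms of $\m(G)$. Bors, Giudici and Praeger had bounded the index of the soluble radical under a stronger hypothesis, and their theorem places no restriction on the radical itself. The main step is the case of $p$-groups, where the solubility bound contained in the work of Higman, Shult and Gross is extended from one orbit to any bounded number of orbits per element order.
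\end{abstract}

\section{Introduction}

How much of the structure of a finite group $G$ is forced by a large supply of automorphisms? Elements in the same $\Aut(G)$-orbit have the same order, so the strongest homogeneity condition one can sensibly impose on single elements is that the order be the only obstruction. Groups with this property are called \emph{AT-groups}. They and their relatives have been studied along three lines.

\begin{itemize}
\item \emph{One orbit for each order.} AT-groups were investigated by Zhang \cite{Zha92}. For $p$-groups the subject is older. Shult \cite{Shu69} proved that for odd $p$, a $p$-group whose elements of order $p$ form a single orbit is homocyclic. The corresponding problem for $p=2$ was taken up by Higman \cite{Hig63} and Gross \cite{Gro76} and completed by Li and Zhu \cite{LZ}. All the groups which occur are metabelian. These arguments depend on transitivity.
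\item \emph{Few orbits in total.} Groups with a small number of orbits have been classified in a series of papers, from Laffey and MacHale \cite{LM86} to the recent work of Kato \cite{Kat26}. Here the derived length is bounded for a trivial reason: every characteristic series is short.
\item \emph{Almost-AT-groups.} Bors, Giudici and Praeger \cite{BGP} allowed arbitrarily many element orders and compared their number with the number of orbits. They bounded the index of the soluble radical $\Rad(G)$ in terms of the difference of the two numbers, and also in terms of their quotient together with the number of element orders in $\Rad(G)$.
\end{itemize}

The theorems of \cite{BGP} say that almost-AT-groups are almost soluble, and so they carry no information about soluble groups. In this paper we determine the coarse structure of the soluble part as well, and we do so under a hypothesis weaker than a bound on the difference.

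\subsection{Statement of our main results}

We use the parameters of \cite{BGP}.

\begin{definition}
Let $G$ be a finite group, with $\omega(G)$ orbits under $\Aut(G)$ and $\oo(G)$ distinct element orders.
\begin{enumerate}
\item We put $\dd(G):=\omega(G)-\oo(G)$ and $\q(G):=\omega(G)/\oo(G)$.
\item We write $\m(G)$ for the maximum, over all $k$, of the number of $\Aut(G)$-orbits on the elements of order $k$.
\end{enumerate}
\end{definition}

Thus $\q(G)\leq\m(G)\leq\dd(G)+1$. Our first main result is a structure theorem for all finite groups.

\begin{theorem}\label{main1}
There is a function $f_1$ such that every finite group $G$ has a characteristic soluble subgroup $K$ with the following properties:
\begin{enumerate}
\item $|G:K|\leq f_1(\m(G))$;
\item the commutator subgroup $K'$ is nilpotent;
\item the derived length of $K$ is at most $f_1(\m(G))$.
\end{enumerate}
In particular, both the index and the derived length of $\Rad(G)$ are bounded in terms of $\m(G)$, and hence in terms of $\dd(G)$.
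\end{theorem}

This contains the qualitative part of \cite[Theorem 1.1.2(1)]{BGP}. Most of the work goes into the following special case, which is our second main result. As far as we know, it is new even for $\m(P)=2$.

\begin{theorem}\label{main2}
There is a function $f_2$ such that for every prime $p$, every finite $p$-group $P$ has derived length at most $f_2(\m(P))$.
\end{theorem}

Three families of examples mark the limits of these statements.
\begin{itemize}
\item One cannot require $K$ to be nilpotent. If $p$ is a primitive root modulo the odd prime $r$, then the Frobenius group $\IF_{p^{r-1}}\rtimes\IZ/r\IZ$ is an AT-group, and its nilpotent subgroups have index at least $r$.
\item One cannot replace derived length by nilpotency class in Theorem \ref{main2}, since dihedral $2$-groups have $\m\leq2$.
\item In contrast to Shult's theorem, it is not enough to look at elements of order $p$. The kernel of $\SL_2(\IZ/3^k\IZ)\to\SL_2(\IZ/3\IZ)$ has at most $26$ elements of order $3$, and its derived length tends to infinity with $k$.
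\end{itemize}

Our proofs use the classification of finite simple groups. They do not produce explicit functions $f_1$ and $f_2$.

\subsection{Overview of the proofs of Theorems \ref{main1} and \ref{main2}}

Theorem \ref{main2} is proved first, in Section \ref{secP}.
\begin{itemize}
\item Subsection \ref{subLin} describes primitive linear groups with boundedly many orbits on vectors. The methods are standard. The use of sumsets is taken from the theory of orbital diameters, see \cite{LMT10}.
\item In Subsection \ref{subEig} we deduce that a linear group of large dimension with few orbits contains an element almost all of whose eigenvalues have exponentially large order. This element replaces the cyclic transitive group in Higman's work \cite{Hig63}.
\item Subsection \ref{subLie} is the core of the paper. We show that a Lie ring which is free over $\IZ/p^j\IZ$, with $j$ large, and has few orbits is abelian modulo $p$. Otherwise it would be almost perfect and would have no large soluble ideal. In bounded rank, this is ruled out by characteristic polynomials, an idea going back to Kostrikin \cite{Kos65}. In large rank, the eigenvalues found above satisfy very few multiplicative relations, and a theorem of Khukhro \cite{Khu08} then provides a large soluble ideal.
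\item In Subsection \ref{subGp}, a $p$-group with few orbits is cut into boundedly many sections, each of which either has small derived length or yields such a Lie ring. We use $p$-central groups (compare \cite{Buc70}) and a finite version of Lazard's construction for uniform groups (compare \cite{DDMS}).
\end{itemize}
Theorem \ref{main1} is proved in Section \ref{secG}, by studying the action of $G$ on its generalised Fitting subgroup with the help of Subsection \ref{subLin}.

\subsection{Some related open questions}

We have not been able to settle the following.

\begin{question}
Can $K$ in Theorem \ref{main1} be chosen so that the nilpotency class of $K'$ is bounded in terms of $\m(G)$?
\end{question}

\begin{question}
Is the derived length, or at least the Fitting height, of a finite soluble group $G$ bounded in terms of $\q(G)$?
\end{question}

\begin{question}
What is the order of growth of the best possible function $f_2$?
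\end{question}

\section{Notation}\label{secNot}

Throughout, $c$ is a positive integer. Unless stated otherwise, \emph{bounded} means bounded above in terms of $c$ alone, and $C$ denotes a bounded constant which may change from one occurrence to the next. The Fitting subgroup, the layer and the generalised Fitting subgroup of $G$ are written $F(G)$, $E(G)$ and $F^*(G)$. We put $\pp:=p$ for an odd prime $p$, and $\pp:=4$ for $p=2$.

Eigenvalues of an $\IF_p$-linear map are taken in $\overline{\IF_p}$ and counted with multiplicity. The \emph{order} of an eigenvalue is its multiplicative order.

A quasisimple group $S$ of Lie type in characteristic $p$ is a central quotient of the fixed point group of a Steinberg endomorphism of a simply connected simple algebraic group. Its \emph{rank} $\ell$ is the rank of the algebraic group. Its \emph{parameter} $q_S$ is the real number such that the endomorphism acts on the character group as $q_S$ times a map of finite order. We refer to \cite{KL90} and \cite{MT11} for the basic theory, and we use the following two facts.
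\begin{enumerate}
\item[(T1)] For bounded $\ell$, a maximally split torus of $S$ contains an element of order at least $(q_S-1)/C$, and the proportion of its elements which are not regular is at most $C/q_S$. The centraliser of a regular element exceeds the torus by a bounded factor at most.
\item[(T2)] If $S$ is classical, with natural module of dimension $d\geq10$, then $S$ has a $p'$-element for which all but at most three eigenvalues on that module have order at least $q_S^{d/4}$. The same element works for all twists of the module by automorphisms of $S$.
\end{enumerate}
For (T2), take a Singer cycle of $\SL_d$ in the linear case. In the other cases, take a Singer cycle of a subgroup $\SL_k$, with $k=\lfloor d/2\rfloor-1$, acting on a dual pair of totally singular $k$-spaces.

\section{Proof of Theorem \ref{main2}}\label{secP}

\subsection{Primitive linear groups with few orbits}\label{subLin}

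\begin{lemma}\label{easyLem}
Let a group $A$ act linearly on a finite $\IF_p$-space $W$ with at most $c$ orbits.
\begin{enumerate}
\item If an $A$-invariant subset $O$ contains $0$ and generates $W$ additively, then $|W|\leq|O|^c$.
\item $W$ has fewer than $c$ composition factors, and $A$ has at most $c$ orbits on each.
\item If $A$ permutes the nonzero summands of $W=W_1\oplus\cdots\oplus W_s$, then $s<c$, and the stabiliser of $W_1$ has at most $c$ orbits on $W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $O\subseteq O+O\subseteq\cdots$ are unions of orbits and grow strictly until they reach $W$. This gives (1), and (2) is clear. For (3), the number of nonzero coordinates of a vector is an orbit invariant, and an element mapping a nonzero vector of $W_1$ into $W_1$ stabilises $W_1$.
\end{proof}

Let $A\leq\GL(W)$ be irreducible and primitive over $\IF_p$, and put $n:=\dim W$. We recall the standard description of such groups, compare \cite[Section 9]{GMP17}. Every normal subgroup of $A$ acts homogeneously. Choose a maximal abelian normal subgroup $Z$, which is cyclic, and put $A_0:=\Cent_A(Z)$ and $F:=F^*(A_0)$. Then $\Cent_A(F)=Z$.

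The group $F$ is the central product of $Z$ and subgroups $N_1,\ldots,N_t$ which are permuted by $A$, namely the components of $A_0$ and the nonabelian Sylow subgroups of $F(A_0)$. Characteristic abelian subgroups of the latter lie in $Z$. So by a theorem of P.~Hall, each nilpotent $N_i$ is a central product of an extraspecial group and a cyclic group.

The centre of the subalgebra of $\End(W)$ spanned by $F$ is a field $\IF_q$, say $q=p^f$. The group $A$ is semilinear over this field, and
\[
W=U_1\otimes\cdots\otimes U_t\otimes M\qquad\text{over }\IF_q.
\]
Here $N_i$ acts only on the factor $U_i$, which is absolutely irreducible of dimension $d_i\geq2$. If $N_i$ is nilpotent, then $|N_i:Z(N_i)|=d_i^2$.

\begin{proposition}\label{primProp}
Suppose that $A$ has at most $c$ orbits on $W$. There are bounded constants $C_0$ and $C$ such that the following hold, where $N_i$ is called \emph{large} if $|N_i:Z(N_i)|>C_0$.
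\begin{enumerate}
\item $t\leq C$ and $\dim_{\IF_q}W\leq C\max\{1,d_1,\ldots,d_t\}$.
\item Every large $N_i$ is quasisimple of Lie type in characteristic $p$, and its parameter $q_i$ satisfies $q\leq q_i^C$. If $d_i>C$, then $N_i$ is large and classical, and $U_i$ is its natural module, up to an automorphism and an extension of scalars.
\item The product $B$ of $Z$ and the large $N_i$ is normal in $A$, and $|A:B|\leq Cn^C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For statement (1): A nonzero vector is a pure tensor if and only if it generates an irreducible $\IF_qN_i$-module for each $i$. So the pure tensors form an $A$-invariant set. With $m:=\dim M$, Lemma \ref{easyLem}(1) gives
\[
d_1\cdots d_t\,m\leq c(d_1+\cdots+d_t+m).
\]
Dividing by the largest of the $t+1$ numbers $d_1,\ldots,d_t,m$, we see that the product of the other $t$ is at most $c(t+1)$. That product is at least $2^{t-1}$, so both $t$ and the product are bounded. This proves (1) unless $m$ is the largest. In that case $u:=d_1\cdots d_t$ is bounded. The group $A/Z$ acts faithfully on the algebra of $(u\times u)$-matrices spanned by $F$. Hence $q^{um}\leq c|A|\leq cq^{u^2+2}$, and $m$ is bounded too.

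For statement (2): The subgroup $A_1$ normalising every $N_i$ has bounded index in $A$, so it has boundedly many orbits. Fix $i$, and write $N,U,d$ for $N_i,U_i,d_i$. The group $A_1$ acts on the algebra $\End_{\IF_q}(U)$ spanned by $N$, and thus induces a group $\Gamma\leq\mathrm{P\Gamma L}(U)$ on the projective space $\IP(U)$. The map sending a nonzero pure tensor to its $i$-th factor is equivariant. So $\Gamma$ has boundedly many orbits on $\IP(U)$.

Let $\alpha$ be the number of automorphisms of $N$ centralising $Z(N)$. Schur's lemma gives $|\Gamma|\leq f\alpha$, so $q^{d-1}\leq Cf\alpha$. Since $d\geq2$ and $f\leq2\sqrt q$,
\begin{equation}\label{orderEq}
q^d\leq C\alpha^4.
\end{equation}
If $N$ is quasisimple and has an orbit of length $h$ on $\IP(U)$, then $\Gamma$ has an orbit of length at most $hf|\Out(N)|$. Apply Lemma \ref{easyLem}(1) to the union of the lines in this orbit and to the preimage of $\Gamma$ in $\mathrm{\Gamma L}(U)$. We obtain $q^d\leq(q^2h|\Out(N)|)^C$. Therefore, once $d$ exceeds a suitable bounded number,
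\begin{equation}\label{orbitEq}
q^d\leq(h|\Out(N)|)^C.
\end{equation}
We now distinguish three cases.

\emph{Case 1: $N$ is nilpotent, sporadic, or of Lie type in a characteristic other than $p$.} Then $\log\alpha\leq C(\log2d)^2$. In the Lie type case this follows from the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL90}. By (\ref{orderEq}), $d$ and $\alpha$ are bounded, and hence so is $|N:Z(N)|$.

\emph{Case 2: $N/Z(N)$ is alternating of degree $r$.} By (\ref{orderEq}), $d\leq Cr\log r$. If $r$ is sufficiently large, this forces $U$ to be the fully deleted permutation module, see \cite{Jam83} and \cite[Section 5.3]{KL90}. Then $d\geq r-2$, and we may take $h\leq r^2$, contrary to (\ref{orbitEq}). So $r$ is bounded.

We choose $C_0$ so that the groups in Cases 1 and 2, and the exceptional covers of groups of Lie type, are not large.

\emph{Case 3: $N$ is of Lie type in characteristic $p$, of rank $\ell$ and parameter $q_N$.} Here $\alpha\leq q_N^{C\ell^2}$. If $d$ is bounded, then so is $\ell$, and (\ref{orderEq}) gives $q\leq q_N^C$. So assume that $d$ is sufficiently large.

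As $U$ is defined over $\IF_q$, the set of positions of the nontrivial factors in its Steinberg tensor decomposition is invariant under the shift induced by $x\mapsto x^q$. There are therefore at least $\log_qq_N$ such factors, so that $q_N\leq q^{\log_2d}$. Now (\ref{orderEq}) yields $d\leq C\ell^2\log d$. Hence $\ell$ is large, $N$ is classical and $d\leq\ell^3$.

In particular, the Weyl group orbit of the highest weight of $U$ has at most $\ell^3$ elements. The orbit of the $k$-th fundamental weight has size $\binom{\ell+1}{k}$ in type $A$. In the other types it has size $2^k\binom{\ell}{k}$, or $2^{\ell-1}$ for the half-spin weights. So the highest weight involves only the first three fundamental weights, together with the last three in type $A$.

The highest weight line is the fixed space of a Sylow $p$-subgroup of $N$, so it is defined over $\IF_q$. By the previous paragraph, it is stabilised by a parabolic subgroup of index at most $q_N^{C\ell}$. Thus (\ref{orbitEq}) gives $q^d\leq q_N^{C\ell}$. It follows that $d\leq C\ell\log d$, and so $d\leq\ell^{3/2}$. For large $\ell$, the only nontrivial irreducible modules of this size are the twists of the natural module \cite[Proposition 5.4.11]{KL90}. Finally, $d\geq\ell$ gives $q\leq q_N^C$.

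For statement (3): Normality is clear. We have $|A:A_0|\leq f$. Moreover, $(A_0\cap A_1)/Z$ embeds in the product over $i$ of the groups of automorphisms of $N_i$ centralising $Z(N_i)$. These groups have bounded order when $N_i$ is not large. When $N_i$ is large, it embeds in $\GL_n(p)$, and so $|\Out(N_i)|\leq Cn^3$. The bound follows.
\end{proof}

\subsection{Elements whose eigenvalues have large order}\label{subEig}

The next statement concerns a sequence of actions. We suppress the index of the sequence, and the prime $p$ may vary along it.

\begin{proposition}\label{eigProp}
Consider a sequence of finite groups $A$ acting linearly, with at most $c$ orbits, on $\IF_p$-spaces $V$ of dimension $n\to\infty$. After passing to a subsequence, there are a constant $\delta>0$ and $p'$-elements $g\in A$ such that all but $o(n)$ eigenvalues of $g$ on $V$ have order at least $p^{\delta n}$.
\end{proposition}

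\begin{proof}
In this proof, constants may depend on the subsequence. By Lemma \ref{easyLem}(2), we may assume that the number of composition factors of $V$ is constant, and that their dimensions divided by $n$ converge. Discard the factors for which the limit is $0$. Write each remaining factor as a direct sum of as many subspaces permuted by $A$ as possible, and call these subspaces \emph{blocks}.

By Lemma \ref{easyLem}(3), there are boundedly many blocks, and each has dimension at least $n/C$. The stabiliser of a block $W$ induces on it a primitive group $A_W$ with at most $c$ orbits. Let $B_W$ be the normal subgroup of $A_W$ given by Proposition \ref{primProp}(3).

Consider the elements of $A$ which stabilise every block $W$ and induce an element of $B_W$ on it. Let $B$ be the group which they induce on the direct sum of the blocks. The group $B^W$ induced by $B$ on $W$ is subnormal in $B_W$, and it has index $n^{O(1)}$ in $A_W$. So $B^W$ is the product of a central subgroup of $B_W$ and some of the large $N_i$.

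It follows that $B/Z(B)$ is a subdirect product of nonabelian simple groups. Hence $B$ is the central product of the $p'$-group $Z(B)$ and boundedly many components $S$. On each block, $S$ acts trivially or as one of the large $N_i$. We may assume that the rank of each $S$, and each of the numbers $d_i$ attached to the blocks, is constant or tends to infinity.

If $S$ has constant rank, let $T_S$ be a maximally split torus of $S$. Otherwise let $T_S$ be generated by an element as in (T2). Put $T:=Z(B)\prod_ST_S$, an abelian $p'$-group. We claim that for some constant $\epsilon>0$ and every block $W$, all but $o(n)$ of the weights of $T$ on $W\otimes\overline{\IF_p}$ are characters of order at least $|W|^{\epsilon}$. We use the notation of Proposition \ref{primProp} for $W$.

\emph{Case 1: some $d_i$ tends to infinity.} Then $|W|\leq q^{Cd_i}\leq q_i^{Cd_i}$. So $|N_i:Z(N_i)|$ is at least a fixed positive power of $|W|$, and therefore $N_i\leq B^W$. As a module for $N_i$, the space $W\otimes\overline{\IF_p}$ is a direct sum of twists of the natural module. By (T2), all but a fraction $3/d_i$ of the weights have order at least $q_i^{d_i/4}$. The claim follows.

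\emph{Case 2: all $d_i$ are constant.} Then $D:=\dim_{\IF_q}W$ is bounded, so $n^{O(1)}=q^{o(1)}$. Replace $B$ and $T$ by the groups they induce on $W$. Thus $B\leq\GL_D(q)$, and $B$ has $q^{o(1)}$ orbits on $W$.

The components of $B$ have bounded rank and parameter at least $q^{\eta}$, for a constant $\eta\in(0,1)$. Call an element of $T$ regular if its factor in each component is regular. By (T1), the proportion of non-regular elements in $T$ is at most $Cq^{-\eta}$, and $|\Cent_B(x)|\leq C|T|$ for regular $x$.

Suppose that some weight has order at most $q^{\eta/2}$. Then its kernel contains at least $\frac12|T|q^{-\eta/2}$ regular elements. Each of them fixes a nonzero $\IF_q$-subspace of $W$. Since $T$ is diagonalisable in $\GL_D(\overline{\IF_q})$, a conjugacy class of $B$ contains at most $D!$ elements of $T$. By the orbit-counting lemma, with $x$ running through class representatives of $B$, the number of $B$-orbits on $W$ is
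\[
\sum_x\frac{|\Cent_W(x)|}{|\Cent_B(x)|}\geq\frac{|T|q^{-\eta/2}}{2\,D!}\cdot\frac{q}{C|T|}\geq\frac{q^{1/2}}{C}.
\]
This is a contradiction, and the claim is proved.

Now let $\mu$ be a character of $T$ of order $k$. For a uniformly random $x\in T$, the probability that $\mu(x)$ has order less than $k^{1/3}$ is at most $k^{-1/3}$. There are at most $n$ weights, and the orders in the claim are exponential in $n$. So some $x\in T$ gives all those weights values of order at least $|W|^{\epsilon/3}$. Let $g$ be a $p'$-element of $A$ inducing $x$.
\end{proof}

\subsection{Lie rings with few orbits}\label{subLie}

Let $L$ be a finite Lie ring whose additive group is a free $\IZ/p^j\IZ$-module, of rank $n$. Call the elements of $L\setminus pL$ \emph{primitive}. The goal of this subsection is the following.

\begin{proposition}\label{lieProp}
For every $c$ there is a number $j=j(c)$, independent of $p$ and $n$, with this property: if $\Aut(L)$ has at most $c$ orbits on primitive elements, then $[L,L]\subseteq pL$.
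\end{proposition}

We first collect some properties of a counterexample.

\begin{lemma}\label{perfLem}
There is a bounded number $b$ with the following property. Suppose that $j\geq b$, that $A:=\Aut(L)$ has at most $c$ orbits on primitive elements, and that $[L,L]\not\subseteq pL$. Then:
\begin{enumerate}
\item $[L,L]\supseteq p^cL$;
\item no primitive $x$ satisfies $(\ad x)^2\equiv0\pmod{p^b}$;
\item if $L$ has an ideal of derived length at most $D$ containing a primitive element, then $j<2^Db$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_i$ be the number of $A$-orbits on the primitive elements of $L/p^iL$. Then $1\leq c_1\leq c_2\leq\cdots\leq c$. If $c_i=c_{i'}$ with $i<i'$, then the two sets of orbits correspond bijectively. In that case,
\begin{equation}\label{openEq}
x+p^iy\in x^A+p^{i'}L\qquad\text{for all primitive }x\text{ and all }y\in L.
\end{equation}
Put $i_0:=1$, $i_{k+1}:=2i_k+2c+3$ and $b:=i_c$.

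For statement (1): There is an $i\leq c$ with $c_i=c_{i+1}$. Applying (\ref{openEq}) to a primitive $x\in[L,L]$ gives $p^iL\subseteq[L,L]+p^{i+1}L$. Iterating, we get $p^iL\subseteq[L,L]$.

For statement (2): Suppose that $x$ is such an element. There are consecutive terms $i=i_k$ and $i'=i_{k+1}\leq b$ with $c_i=c_{i'}$. By (\ref{openEq}),
\[
(\ad x\pm p^i\ad y)^2\equiv0\pmod{p^{i'}}\qquad\text{for all }y\in L.
\]
Adding the two congruences gives $2p^{2i}(\ad y)^2\equiv0\pmod{p^{i'}}$. Hence $(\ad y)^2\equiv0\pmod{p^{2c+2}}$ for all $y$. So $[[u,v],w]$ is alternating in $u,v,w$ modulo $p^{2c+2}$, and the Jacobi identity gives $3[[u,v],w]\equiv0\pmod{p^{2c+2}}$. Thus $[[L,L],L]\subseteq p^{2c+1}L$. But (1) implies $[[L,L],L]\supseteq p^{2c}L$, a contradiction.

For statement (3): Let $I$ be the ideal, and let $m_k\leq j$ be maximal with $I^{(k)}\subseteq p^{m_k}L$. Then $m_0=0$ and $m_D=j$. If $m_k<j$, then $I^{(k)}$ contains $p^{m_k}x$ for some primitive $x$, and
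\[
p^{2m_k}(\ad x)^2L\subseteq I^{(k+1)}\subseteq p^{m_{k+1}}L.
\]
By (2), $m_{k+1}<2m_k+b$. This inequality is trivial if $m_k=j$. Hence $j<2^Db$.
\end{proof}

In large rank, we shall find a soluble ideal by means of the following result.

\begin{theorem}[Khukhro \cite{Khu08}]\label{khuTheo}
Let $R=\bigoplus_{\mu\in\IZ/e\IZ}R_\mu$ be a graded Lie ring with $R_0=0$. Suppose that each component commutes with all but at most $m$ components. Then $R$ is soluble, of derived length bounded in terms of $m$ alone.
\end{theorem}

\begin{lemma}\label{idealLem}
For every $\delta>0$ there is a number $D(\delta)$ with the following property. Consider a sequence of Lie rings $L$ as above, with $n\to\infty$. Suppose that each has an automorphism $g$ of $p'$-order such that all but $o(n)$ eigenvalues of $g$ on $L/pL$ have order at least $p^{\delta n}$. Then, for large $n$, the ring $L$ has an ideal of derived length at most $D(\delta)$ containing a primitive element.
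\end{lemma}

\begin{proof}
Let $e$ be the order of $g$. Let $\mathcal{O}$ be the Galois ring obtained from $\IZ/p^j\IZ$ by adjoining a primitive $e$-th root of unity $\zeta$. Then $\tilde L:=L\otimes\mathcal{O}$ is graded by the $\zeta^\mu$-eigenspaces $\tilde L_\mu$ of $g$, where $\mu\in\IZ/e\IZ$. These are free $\mathcal{O}$-modules. The Frobenius automorphism of $\mathcal{O}$ induces a semilinear automorphism $\sigma$ of $\tilde L$ with $\sigma(\tilde L_\mu)=\tilde L_{p\mu}$.

Call $\mu$ a \emph{weight} if $\tilde L_\mu\neq0$. A weight is \emph{big} if its additive order is at least $p^{\delta n}$, and \emph{small} otherwise. Write $\tilde L=\tilde L_{\mathrm{big}}\oplus\tilde L_{\mathrm{small}}$ accordingly, and let $r=o(n)$ be the rank of $\tilde L_{\mathrm{small}}$.

A weight whose orbit under multiplication by $p$ has length $k$ has order less than $p^k$. Hence the big weights form at most $1/\delta$ orbits, each of length between $\delta n$ and $n$, and small weights have order less than $p^r$. In particular, the difference of two small weights is never big.

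\emph{Step 1: there is an $m=m(\delta)$ such that for each big weight $\mu$, at most $m$ big weights $\nu$ have the property that $\mu+\nu$ is a weight.}

It suffices to consider one orbit at a time. So write $\nu=p^u\nu_0$, where $\nu_0$ is fixed and $u\geq0$ is less than the length of its orbit.

Suppose that $\mu+\nu$ is small for two exponents $u<u'$. Then $(p^{u'-u}-1)\nu_0$ has order less than $p^{2r}$, so $u'-u>\delta n-2r>\delta n/2$. Hence there are at most $2/\delta+1$ such exponents.

It remains to count, for a fixed big weight $\kappa_0$, the solutions $(u,v)$ of
\[
\mu+p^u\nu_0=p^v\kappa_0,
\]
where $v\geq0$ is less than the length of the orbit of $\kappa_0$. Distinct solutions differ in both coordinates. Cover $[0,n]^2$ by at most $(4/\delta+1)^2$ squares of side $\delta n/4$. We show that each square contains at most three solutions.

Two solutions in one square have different values of $v-u$. Indeed, if $(u,v)$ and $(u+h,v+h)$ are solutions, then $p^h\mu=\mu$, which is impossible for $0<h\leq\delta n/4$.

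For three solutions $(u_i,v_i)$ in one square, the determinant of the matrix with rows $(1,p^{u_i},p^{v_i})$ annihilates $\mu$. This determinant is a power of $p$ times an integer of absolute value at most $6p^{\delta n/2}<p^{\delta n}$. The order of $\mu$ is coprime to $p$, so the determinant is zero.

Consequently, if a square contains more than three solutions, then they all satisfy one equation $\alpha+\beta p^u+\gamma p^v=0$ with integer coefficients, not all zero. Since $u$, $v$ and $v-u$ each take distinct values on these solutions, $\alpha\beta\gamma\neq0$. For every solution, two of the three terms must have the same $p$-adic valuation. The three possible coincidences determine $u$, $v$ and $v-u$, respectively, so each occurs at most once. This contradiction completes Step 1.

\emph{Step 2: let $\zz$ be the sum of the modules $[\tilde L_\mu,\tilde L_\nu]$ with $\mu,\nu$ big and $\mu+\nu$ small. Then $[\zz,\tilde L_{\mathrm{big}}]=0$.}

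Define the support of $z\in\tilde L$ as the set of big weights $\kappa$ with $[z,\tilde L_\kappa]\neq0$. Let $z=[y,y']$ with $y\in\tilde L_\mu$ and $y'\in\tilde L_\nu$, for $\mu,\nu$ as above. If $\kappa$ is in the support of $z$, then by the Jacobi identity, $\mu+\kappa$ or $\nu+\kappa$ is a weight. By Step 1, the support of $z$ has at most $2m$ elements. The same holds for each $\sigma^k(z)$.

The elements $\sigma^k(z)$ generate a submodule of $\tilde L_{\mathrm{small}}$. Since $\mathcal{O}$ is a local principal ideal ring, this submodule is generated by at most $r$ of them. So the union of the supports of all the $\sigma^k(z)$ has at most $2mr=o(n)$ elements. But this union is invariant under multiplication by $p$, and orbits of big weights have length at least $\delta n$. Hence the union is empty.

\emph{Step 3: conclusion.} We have $[\tilde L_{\mathrm{small}},\tilde L_{\mathrm{big}}]\subseteq\tilde L_{\mathrm{big}}$. By the Jacobi identity, the subring generated by $\tilde L_{\mathrm{big}}$ is therefore an ideal of $\tilde L$. By Step 2, this subring is $\bb:=\tilde L_{\mathrm{big}}\oplus\zz$, and $\zz$ is central in $\bb$.

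All components of $\bb/\zz$ belong to big weights. By Step 1, Theorem \ref{khuTheo} applies to $\bb/\zz$. So the derived length of $\bb$ is bounded in terms of $\delta$. Finally, the set of big weights is closed under multiplication by $p$. Hence $\tilde L_{\mathrm{big}}$ is spanned by a nonzero direct summand of $L$, and $\bb\cap L$ is the required ideal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lieProp}]
Otherwise there is a sequence of counterexamples with $j\to\infty$, and Lemma \ref{perfLem} applies to them. We may assume that $n$ is constant or tends to infinity.

Suppose that $n\to\infty$. The group $\Aut(L)$ has at most $c+1$ orbits on $L/pL$. By Proposition \ref{eigProp} and Lemma \ref{idealLem}, along a subsequence $L$ has an ideal of derived length at most a constant $D$ containing a primitive element. Lemma \ref{perfLem}(3) gives $j<2^Db$, a contradiction.

Now suppose that $n$ is constant, and let $x$ be primitive. Two of the elements $(1+kp)x$ with $0\leq k\leq c$ lie in the same orbit, say $\lambda x$ and $\lambda'x$. For $1\leq h\leq n$, the coefficient of degree $n-h$ in the characteristic polynomial of $\ad x$ is then annihilated by $\lambda^h-\lambda'^h$. This is a nonzero integer of absolute value less than $((c+1)p)^n$. So its $p$-adic valuation is at most a constant $b'$ depending only on $c$ and $n$. By the Cayley--Hamilton theorem, $(\ad x)^n\equiv0\pmod{p^{j-b'}}$. This congruence extends to all $x\in L$.

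Take a nonprincipal ultraproduct of the rings $\IZ/p^j\IZ$, and let $\pi$ be the class of the sequence of primes $p$. The quotient $R$ of the ultraproduct by $\bigcap_k(\pi^k)$ is a discrete valuation ring with uniformiser $\pi$. The structure constants of the rings $L$ define a Lie algebra $L_\infty$ over $R$ which is free of rank $n\geq1$. In it, every $\ad x$ is nilpotent. By Engel's theorem, $L_\infty$ is nilpotent over the field of fractions of $R$. On the other hand, Lemma \ref{perfLem}(1) gives $[L_\infty,L_\infty]\supseteq\pi^cL_\infty$, so it is perfect over that field. This is again a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main2}}\label{subGp}

A finite $p$-group is \emph{$p$-central} if all its elements of order at most $\pp$ are central. We use Alperin's theorem \cite[Satz III.12.1]{Hup67}: if $B$ is maximal among the abelian normal subgroups of exponent at most $\pp$ in a $p$-group, then $B$ contains every element of order at most $\pp$ that centralises it. The following lemma is well known, and we include the short proof.

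\begin{lemma}\label{centLem}
Let $Q$ be a finite $p$-group.
\begin{enumerate}
\item If all elements of $Z_2(Q)$ of order at most $\pp$ are central in $Q$, then $Q$ is $p$-central.
\item If $Q$ is $p$-central, then the sets $\Omega_k:=\{x\in Q\mid x^{p^k}=1\}$ form a central series with elementary abelian factors. Taking $p$-th powers induces injective homomorphisms $\Omega_{k+1}/\Omega_k\to\Omega_k/\Omega_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For statement (1): Let $B$ be as in Alperin's theorem. If $B$ were not central, it would contain an element of $Z_2(Q)\setminus Z(Q)$. So $B$ is central, and it contains all elements of order at most $\pp$.

For statement (2): We first show that $Q/\Omega_1$ is $p$-central. By (1), it suffices to consider $x\in Z_3(Q)$ with $x^{\pp}\in\Omega_1$. Then $x^p$ is central. For $w\in Q$, put $y:=[x,w]\in Z_2(Q)$ and $z:=[y,x]\in Z(Q)$. We have
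\[
z^p=[y,x^p]=1\qquad\text{and}\qquad 1=[x^p,w]=y^pz^{p(p-1)/2}.
\]
For odd $p$, this gives $y^p=1$. For $p=2$, it gives $y^4=1$, so $y$ is central, $z=1$ and $y^2=1$. In both cases $y\in\Omega_1$, as required.

By induction, the $\Omega_k$ form a central series as stated. The group $\Omega_{k+1}/\Omega_{k-1}$ has class at most $2$, with commutator subgroup of exponent dividing $p$, and it is abelian if $p=2$. So the $p$-th power map is an endomorphism of it, with kernel $\Omega_k/\Omega_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\m(P)\leq c$, put $A:=\Aut(P)$, and let $j=j(c)$ be as in Proposition \ref{lieProp}.

\emph{Step 1: reduction to a $p$-central group.} Suppose that $P^{(i)}$ is not $p$-central. By Lemma \ref{centLem}(1), $Z_2(P^{(i)})\setminus Z(P^{(i)})$ contains an element of order at most $\pp$. Its $A$-orbit is centralised by $P^{(i+1)}$ but not by $P^{(i)}$. Different values of $i$ give different orbits, and there are at most $2c$ orbits of nontrivial elements of order at most $\pp$. So $Q:=P^{(i)}$ is $p$-central for some $i\leq2c$.

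\emph{Step 2: reduction to sections with equal layers.} By Lemma \ref{centLem}(2), the layers $\Omega_k/\Omega_{k-1}$ of $Q$ are isomorphic, via power maps, to a descending chain of $A$-invariant subgroups of $\Omega_1$. That chain has at most $c$ distinct nontrivial members. So the series $(\Omega_k)$ splits into at most $c$ sections, in each of which all layers have the same order. It suffices to bound the derived length of such a section $U$.

Index the induced series from the top, as $U=U_0>U_1>\cdots>U_e=1$, and put $U_i:=1$ for $i>e$. This is a central series. Taking $p$-th powers induces isomorphisms between consecutive layers, and so $U_{i+1}$ is generated by the $p$-th powers of the elements of $U_i$. Each set $U_i\setminus U_{i+1}$ consists of images of elements of one fixed order, so it is a union of at most $c$ orbits.

If $[U,U]\leq U_s$, then
\begin{equation}\label{commEq}
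[U_i,U_k]\leq U_{i+k+s}\qquad\text{for all }i,k\geq0.
\end{equation}
Indeed, if $[x,y]\in U_d$, then $[x^p,y]\equiv[x,y]^p\equiv1\pmod{U_{d+1}}$, and induction applies.

In particular, $[U_j,U_j]\leq U_{2j+1}$. The quotient $U/U_j$ has derived length at most $j$. So we may replace $U$ by $U_j$, reindex, and assume that $[U,U]\leq U_{j+1}$. We claim that $U$ is now metabelian.

\emph{Step 3: the Lie ring.} Suppose not, and choose $s\geq j+1$ maximal with $[U,U]\leq U_s$. By (\ref{commEq}), $1\neq U''\leq U_{3s}$, so $e>3s>2s+j$.

The groups $U_i/U_{i+j+1}$ are abelian. Hence for $i<2s$, the $p$-th power map induces an $A$-equivariant isomorphism $U_i/U_{i+j}\to U_{i+1}/U_{i+j+1}$. We use these isomorphisms to identify $U_i/U_{i+j}$, for $i\leq2s$, with $L:=U/U_j$. This is a free $\IZ/p^j\IZ$-module, with $pL=U_1/U_j$.

By (\ref{commEq}), commutation induces biadditive maps
\[
U_i/U_{i+j}\times U/U_j\longrightarrow U_{i+s}/U_{i+s+j}\qquad(0\leq i\leq s).
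\]
For $x\in U_i$ and $y\in U$, we have $[x^p,y]\equiv[x,y]^p$ modulo $[U_{i+s},U]$, and $[U_{i+s},U]\leq U_{i+s+j+1}$. So under our identifications, all these maps define the same alternating product on $L$. The Hall--Witt identity, read in $U_{2s}/U_{2s+j}$, shows that this product satisfies the Jacobi identity.

Thus $L$ is a Lie ring on which $A$ acts by automorphisms, with at most $c$ orbits on primitive elements. The maximality of $s$ means that $[L,L]\not\subseteq pL$. This contradicts Proposition \ref{lieProp}.

Altogether, $P$ has derived length at most $2c+c(j(c)+2)$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{secG}

\subsection{Almost rational normal subgroups of linear groups}

Call a normal subgroup $H$ of $A$ \emph{$c$-rational in $A$} if, for every $h\in H$, the generators of $\langle h\rangle$ lie in at most $c$ conjugacy classes of $A$. This property passes to homomorphic images and to smaller normal subgroups. If $A$ is replaced by a subgroup of index $s$, and $H$ by its intersection with that subgroup, then $c$ is replaced by $cs$.

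Suppose that $A$ is a linear group, and that $h\in H$ has exactly $k$ distinct eigenvalues, one of which has order $m$. Every primitive $m$-th root of unity is an eigenvalue of some generator of $\langle h\rangle$. So, with $\phi$ denoting Euler's function,
\begin{equation}\label{ratEq}
\sqrt{m/2}\leq\phi(m)\leq ck.
\end{equation}

\begin{lemma}\label{ratLem}
Let $A\leq\GL(V)$ be irreducible over $\IF_p$, with at most $c$ orbits on $V$. Let $H$ be a nonabelian normal subgroup which is $c$-rational in $A$. Then both $p$ and $|H|$ are bounded.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible $H$-submodule of $V$, and put $n:=\dim Y$. Let $\bar H$ be the group induced by $H$ on $Y$, and let $\bar A$ be its normaliser in $\GL(Y)$. By Clifford's theorem and Lemma \ref{easyLem}(3), $V$ has fewer than $c$ homogeneous components for $H$. Hence $\bar H$ is nonabelian and $|H|\leq|\bar H|^c$. It suffices to bound $|Y|$.

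An element of $A$ mapping a nonzero vector of $Y$ into $Y$ stabilises $Y$. So $\bar A$ has at most $c$ orbits on $Y$. The stabiliser in $A$ of the homogeneous component containing $Y$ induces automorphisms of $\bar H$ which fix the isomorphism type of $Y$. These are induced by $\bar A$. So $\bar H$ is $c^2$-rational in $\bar A$.

We first show that $|\bar H|\leq Cn^C$. Decompose $Y$ into as many subspaces permuted by $\bar A$ as possible. Their number $s$ is less than $c$. The stabiliser of one of them, say $W$, induces a primitive group $A_W$ on it, to which we apply Proposition \ref{primProp}. Let $H_W$ be the group induced on $W$ by the elements of $\bar H$ stabilising all $s$ subspaces. Then $|\bar H|\leq s!\,|H_W|^s$, and $H_W$ is normal and $C$-rational in $A_W$.

The group $H_W\cap B$ is the product of $H_W\cap Z$ and those large $N_i$ which lie in $H_W$. Applying (\ref{ratEq}) to a generator of $H_W\cap Z$ gives $|H_W\cap Z|\leq Cn^2$.

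Let $N_i\leq H_W$ be large. Use (T1) if $d_i$ is bounded, and (T2) otherwise. Together with $q\leq q_i^C$, they show that some element of $N_i$ has an eigenvalue of order at least $|U_i|^{1/C}/C$. As $W$ is a direct sum of copies of $U_i$, this element has at most $\log_p|U_i|$ distinct eigenvalues. By (\ref{ratEq}), $|U_i|$ is bounded, and hence so is $|N_i|$. Since $|A_W:B|\leq Cn^C$, we conclude that $|H_W|\leq Cn^C$, and so $|\bar H|\leq Cn^C$.

A group of order $k$ has at most $k^{\log_2k}$ automorphisms. Moreover, $\End_{\bar H}(Y)$ is a field over which $Y$ has dimension at least $2$, because $\bar H$ is nonabelian. Therefore
\[
|Y|/c\leq|\bar A|\leq|\Aut(\bar H)|\cdot|\End_{\bar H}(Y)|\leq2^{C(\log2n)^2}|Y|^{1/2}.
\]
Since $|Y|=p^n$, this bounds $|Y|$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main1}}

Let $G$ be a finite group with $\m(G)\leq c$, and put $A:=\Aut(G)$.

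\begin{lemma}\label{layerLem}
The order of $E(G)$ is bounded.
\end{lemma}

\begin{proof}
Every component contains a noncentral element of order $2$ or $4$, since otherwise it would be $2$-nilpotent by It\^o's lemma \cite[Satz IV.5.5]{Hup67}. A product of such elements from $k$ distinct components has order $2$ or $4$. Its image in $E(G)/Z(E(G))$ has exactly $k$ nontrivial coordinates, and this number is an $A$-invariant. So there are at most $2c$ components.

Let $S$ be a component, and put $\bar S:=S/Z(S)$. Noncentral elements of $S$ in the same $A$-orbit are in the same $\Aut(S)$-orbit. Hence
\[
\omega(\bar S)\leq1+c\cdot\oo(S)\leq1+c\,|Z(S)|\cdot\oo(\bar S).
\]
The list of Schur multipliers shows that $|Z(S)|\leq C\log|\bar S|$. So $\q(\bar S)\leq C\log|\bar S|$. On the other hand, by \cite[Theorem 1.1.3(4)]{BGP}, all sufficiently large nonabelian simple groups satisfy $\q(\bar S)+3\geq\exp((\log|\bar S|)^{1/3})$. Thus $|\bar S|$ is bounded, and so is $|S|$.
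\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For each prime $p$, let $D_p$ consist of the elements of order at most $\pp$ in a critical subgroup of $O_p(G)$ \cite[Theorem 5.3.11]{Gor68}. A critical subgroup has class at most $2$ and elementary abelian commutator subgroup. So $D_p$ is a characteristic subgroup of $G$. Every nontrivial $p'$-automorphism of $O_p(G)$ acts nontrivially on the critical subgroup, and hence on $D_p$ \cite[Satz IV.5.12]{Hup67}.

The group $A$ has at most $2c+1$ orbits on $D_p$. So an $A$-chief series of $D_p$ has at most $2c$ factors. Each factor $V$ is an irreducible $\IF_pA$-module with at most $2c+1$ orbits. The generators of a cyclic subgroup of $G$ all have the same order, so $G/\Cent_G(V)$ is $c$-rational in $A/\Cent_A(V)$.

Call $V$ \emph{exceptional} if $G/\Cent_G(V)$ is nonabelian. By Lemma \ref{ratLem}, $p$ and $|G:\Cent_G(V)|$ are bounded for exceptional $V$. In particular, taking all primes together, there are only boundedly many exceptional factors. Put
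\[
K:=\Cent_G(E(G))\cap\bigcap_{V\text{ exceptional}}\Cent_G(V).
\]
This subgroup is characteristic, and by Lemma \ref{layerLem} it has bounded index. This proves (1).

The group $K'$ centralises $E(G)$ and all the factors $V$, exceptional or not. So its $p'$-elements centralise $D_p$, and hence $O_p(G)$. In other words, $K'$ induces a $p$-group on $O_p(G)$ for every $p$. It follows that $K'/\Cent_{K'}(F^*(G))$ is nilpotent. It also follows that $\Cent_{K'}(F^*(G))$, which is contained in $F(G)$, lies in the hypercentre of $K'$. Hence $K'$ is nilpotent, which proves (2).

Finally, $K'\leq F(G)$. Each $O_p(G)$ is characteristic in $G$, so $\m(O_p(G))\leq c$. By Theorem \ref{main2}, $F(G)$ has bounded derived length, and therefore so does $K$. This proves (3).
\end{proof}

\end{document}
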